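\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\OutAut}{OutAut}
\DeclareMathOperator{\InnAut}{InnAut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\IsoL}{IsoLBis}
\newcommand{\rmap}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\s}{\mathbf{s}}
\renewcommand{\t}{\mathbf{t}}
\renewcommand{\d}{\mathrm d}
\renewcommand{\gg}{\mathfrak g}
\numberwithin{equation}{section}

\begin{document}

\title{Picard groups of Poisson manifolds via equivariant sections}
\author{Claude}
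\date{Autonomous unpublished manuscript}

\begin{abstract}
Bursztyn and Fernandes placed the Picard group of a Poisson manifold in an
exact sequence, and used it to show that $\Pic(\gg^*)\simeq\OutAut(\gg)$ for
every compact semisimple Lie algebra $\gg$. We give short proofs of both
results. The first follows from one pullback formula. For the second we write
down a Lagrangian bisection explicitly, with no use of Poisson cohomology,
Liouville flows or Moser's method. We also show by an example that the image
of the last map in the sequence, which was stated to be a normal subgroup,
need not be normal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The self Morita equivalences, in the sense of Xu \cite{Xu91}, of an integrable
Poisson manifold $(M,\pi)$ form, up to isomorphism, a group $\Pic(M)$.
Bursztyn and Weinstein \cite{BW04} defined this group, found it for symplectic
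and for zero Poisson structures, and conjectured its value for the duals of
compact simple Lie algebras. Bursztyn and Fernandes \cite{BF} then proved a
general structure theorem for $\Pic(M)$ and settled the conjecture. The purpose
of this paper is to prove these two main results of \cite{BF} more simply.

To state them, let $\Sigma(M)$ be the source 1-connected symplectic groupoid of
$M$, assumed Hausdorff as in \cite{BF}. Write $\Bis(\Sigma(M))$ for its group of
bisections, and $\IsoL(\Sigma(M))$ for those that are Lagrangian and induce the
identity on $M$. Let $\G_\pi(M)$ be the group of pairs $(\phi,B)$, with $\phi$ a
diffeomorphism and $B$ a closed 2-form, such that $\phi$ carries the gauge
transform $\pi_B$ to $\pi$. The structure theorem \cite[Thm.~1.1]{BF} is the
following.

\begin{thm}\label{thm:sequence}
The natural maps form an exact sequence of groups
\[
1\rmap\IsoL(\Sigma(M))\rmap\Bis(\Sigma(M))\rmap\G_\pi(M)\rmap\Pic(M).
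\]
The class of a bimodule is in the image of the last map if and only if the
bimodule has a bisection.
\end{thm}

The statement in \cite{BF} also says that this image is a \emph{normal}
subgroup. We omit that clause because it is false: it fails for the plane with
two punctures (Proposition~\ref{prop:not:normal}). All our references to
\cite{BF} are to the arXiv version.

The second result is the solution of the conjecture
\cite[Thms.~1.4 and 5.11]{BF}. Here $\OutAut(\gg^*)$ is the group of Poisson
diffeomorphisms of $\gg^*$ modulo those induced by Lagrangian bisections.

\begin{thm}\label{thm:compact}
For every semisimple Lie algebra $\gg$ of compact type, the natural maps
\[
\OutAut(\gg)\rmap\OutAut(\gg^*)\rmap\Pic(\gg^*)
\]
are isomorphisms.
\end{thm}

The only earlier proof of Theorem~\ref{thm:compact} that we know is the one in
\cite{BF}. It constructs an invariant Liouville vector field on a bimodule and
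adjusts it using the vanishing of the Poisson cohomology $H^1_\pi(\gg^*)$
\cite{GW92}. It then studies the limit of the flow, and obtains a bisection from
a recognition theorem for vector bundles \cite{GR09}. From this it deduces
$\Pic(\gg^*)\simeq\OutAut(\gg^*)$. The last group is computed by a separate
Moser-type argument, which needs $H^1_\pi(\gg^*)=0$ with smooth dependence on a
parameter.

We need none of these steps. After a twist by an automorphism of the group $G$
integrating $\gg$, a bimodule has a point fixed by conjugation. Radial parallel
transport extends this point to an equivariant section $\sigma_0$. If
$f:\gg^*\to\gg$ is an invariant primitive of $\sigma_0^*\omega$, then
\[
\sigma(\xi)=\sigma_0(\xi)\exp f(\xi)
\]
is a Lagrangian bisection which trivializes the twisted bimodule. The tools are
an invariant metric, the Poincar\'e lemma and the formula for the derivative of
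$\exp$. Both isomorphisms of Theorem~\ref{thm:compact} follow at once.

Several ingredients come from earlier work. For Theorem~\ref{thm:sequence} the
gain is one of economy: a single computation replaces the non-degeneracy lemma,
the appeal to the classification of realizations with a Lagrangian section, and
the separate treatment of kernel and image in \cite[Sec.~3.4]{BF}. The map that
we use there goes back to \cite{CDW87} and \cite[Sec.~3.2]{BW04}. For the trivial
bimodule the computation is essentially in \cite[Prop.~3.8]{BF}, and the idea of
treating a bimodule together with a bisection as one object appears, in a
holomorphic setting, in \cite{BGZ}. In the proof of Theorem~\ref{thm:compact},
the twist is the usual automorphism attached to a bitorsor
\cite[Sec.~3.2]{BW04}, and the criterion for triviality is that of
\cite[Lemma~1]{RS}. Removing an exact 2-form by exponentiating a primitive is an
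idea of \cite[Cor.~5.2]{BF}, and equivariant $G$-valued bisections and the
2-forms attached to bisections are studied in \cite[Sec.~3]{AM07}. What we add is
the observation that one should look for an \emph{equivariant section} rather
than for a bisection. Equivariance makes the correction explicit, and it forces
the corrected section to be a bisection.

\section{Morita equivalence and gauge transformations}\label{sec:background}

This section fixes conventions and lists the standard facts that we quote. They
are the ones needed to define the groups and maps in
Theorem~\ref{thm:sequence}. The Poisson structure of a symplectic form $\omega$
is $(\omega^\flat)^{-1}$. We abbreviate $\Sigma=\Sigma(M)$ and denote its
symplectic form by $\Omega$. The target $\t$ is Poisson, the source $\s$ is
anti-Poisson, the unit section $\varepsilon$ is Lagrangian, and the inversion
$\iota$ satisfies $\iota^*\Omega=-\Omega$.

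\subsection{Morita bimodules}

A \textbf{bimodule} $(S,\omega,p,q)$ over $M$ is a symplectic manifold with two
complete surjective Poisson submersions $p:S\to(M,\pi)$ and $q:S\to(M,-\pi)$,
whose fibers are 1-connected and are symplectic orthogonals of each other.
Isomorphisms are symplectomorphisms that intertwine both projections. The
\textbf{trivial bimodule} is $(\Sigma,\Omega,\t,\s)$.

By \cite{MW88,Xu91} (see also \cite[Sec.~4]{BW04}), the Hamiltonian vector fields
of functions pulled back by $p$ and by $q$ generate commuting left and right
actions of $\Sigma$ on $S$, with moment maps $p$ and $q$. These actions are
principal. For the left action this means that any two points $u,v$ in a
$q$-fiber satisfy $v=x\cdot u$ for a unique arrow $x$, which depends smoothly on
$(u,v)$, and that the action preserves $q$. The same holds for the right action
and $p$. The actions are also symplectic:
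\begin{equation}\label{eq:action}
(x\cdot u)^*\omega=x^*\Omega+u^*\omega,\qquad
(u\cdot y)^*\omega=u^*\omega+y^*\Omega,
\end{equation}
for all smooth maps $u:N\to S$ and $x,y:N\to\Sigma$ for which the products are
defined.

The product $S_1*S_2$ of two bimodules is the quotient of
$\{(u_1,u_2):q_1(u_1)=p_2(u_2)\}$ by the relation
$(u_1\cdot x,u_2)\sim(u_1,x\cdot u_2)$. Its projections are induced by $p_1$ and
$q_2$, and its symplectic form pulls back to $\omega_1\oplus\omega_2$. The
isomorphism classes of bimodules form the \textbf{Picard group} $\Pic(M)$. We
order its product as for composition of maps, $[S_2][S_1]=[S_1*S_2]$. With the
opposite order one composes the last map of Theorem~\ref{thm:sequence} with
inversion, which changes neither its kernel nor its image.

\subsection{Gauge transformations}

Let $B$ be a closed 2-form for which $I+B^\flat\pi^\sharp$ is invertible. The
\textbf{gauge transform} $\pi_B$ is the Poisson structure with
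$\pi_B^\sharp=\pi^\sharp(I+B^\flat\pi^\sharp)^{-1}$. By \cite[Thm.~5.1]{BR03},
$(\Sigma,\Omega-\s^*B,\t,\s)$ is a Morita equivalence between $(M,\pi)$ and
$(M,\pi_B)$. In particular,
\begin{equation}\label{eq:gauge}
\s_*(\Omega-\s^*B)^{-1}=-\pi_B.
\end{equation}
The group $\G_\pi(M)$ consists of the pairs
$(\phi,B)\in\Diff(M)\times\Omega^2_{\cl}(M)$ such that $\pi_B$ is defined and
$\phi_*\pi_B=\pi$, with product
\[
(\phi_2,B_2)(\phi_1,B_1)=(\phi_2\circ\phi_1,\,B_1+\phi_1^*B_2).
\]
Each such pair thus gives a bimodule over $(M,\pi)$,
\[
\Sigma_{(\phi,B)}:=(\Sigma,\ \Omega-\s^*B,\ \t,\ \phi\circ\s).
\]

\section{The Picard group}

\subsection{Bisections and their types}

A \textbf{bisection} of a bimodule is a submanifold that both $p$ and $q$ map
diffeomorphically onto $M$. We parametrize it by $p$. It is then a map
$\sigma:M\to S$ such that $p\circ\sigma=\id$ and $q\circ\sigma$ is a
diffeomorphism.

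\begin{defn}
The \textbf{type} of a bisection $\sigma$ is the pair
$(q\circ\sigma,\,-\sigma^*\omega)$.
\end{defn}

\begin{prop}\label{prop:type}
The type of any bisection belongs to $\G_\pi(M)$. A bimodule is isomorphic to
$\Sigma_{(\phi,B)}$ if and only if it has a bisection of type $(\phi,B)$.
\end{prop}

\begin{proof}
The unit section of $\Sigma_{(\phi,B)}$ has type $(\phi,B)$, and isomorphisms
preserve types. Conversely, let $\sigma$ be a bisection of $S$, of type
$(\phi,B)$, and put
\[
\Phi:\Sigma\to S,\qquad \Phi(x)=x\cdot\sigma(\s(x)).
\]
By principality $\Phi$ is a diffeomorphism: its inverse sends $u$ to the arrow
that carries $\sigma(\phi^{-1}(q(u)))$ to $u$. Using \eqref{eq:action},
\begin{equation}\label{eq:pullback}
p\circ\Phi=\t,\qquad q\circ\Phi=\phi\circ\s,\qquad \Phi^*\omega=\Omega-\s^*B.
\end{equation}

It remains to see that $(\phi,B)\in\G_\pi(M)$. At any point of $\Sigma$, write
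$A=\d\s$ and $P=(\Omega^\flat)^{-1}$, so that $APA^*=-\pi^\sharp$. The form
$\Omega-\s^*B$ is non-degenerate by \eqref{eq:pullback}. Hence the identity
$\det(I-XY)=\det(I-YX)$ gives
\[
0\neq\det(I-A^*B^\flat AP)=\det(I-B^\flat APA^*)=\det(I+B^\flat\pi^\sharp),
\]
and $\pi_B$ is defined. Since $q$ is anti-Poisson, \eqref{eq:gauge} and
\eqref{eq:pullback} give $\phi_*\pi_B=\pi$.
\end{proof}

\subsection{The exact sequence}

As is customary, we write the elements of $\Bis(\Sigma)$ as sections $b$ of $\s$
with $\t\circ b\in\Diff(M)$, multiplied by
$b_2b_1=(b_2\circ\t\circ b_1)\cdot b_1$. The maps in Theorem~\ref{thm:sequence}
are the inclusion and
\begin{equation}\label{eq:maps}
b\mapsto(\t\circ b,\,b^*\Omega),\qquad (\phi,B)\mapsto[\Sigma_{(\phi,B)}].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sequence}]
The bisections of the trivial bimodule are the maps $\iota\circ b$ with
$b\in\Bis(\Sigma)$, and $\iota\circ b$ has type $(\t\circ b,b^*\Omega)$. So the
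first map in \eqref{eq:maps} takes values in $\G_\pi(M)$. It is a homomorphism by
\eqref{eq:action}, and its kernel is $\IsoL(\Sigma)$ by definition.

If $\sigma_i$ is a bisection of $S_i$ of type $(\phi_i,B_i)$, for $i=1,2$, then
$m\mapsto[\sigma_1(m),\sigma_2(\phi_1(m))]$ is a bisection of $S_1*S_2$ of type
$(\phi_2\circ\phi_1,B_1+\phi_1^*B_2)$. By Proposition~\ref{prop:type}, the second
map in \eqref{eq:maps} is therefore a homomorphism. By the same proposition, its
image consists of the classes of bimodules with a bisection, and its kernel
consists of the types of bisections of the trivial bimodule. These types form the
image of the first map.
\end{proof}

We regard the group $\Aut(M)$ of Poisson diffeomorphisms as the subgroup $B=0$ of
$\G_\pi(M)$. Exactness then says that the kernel of $\Aut(M)\to\Pic(M)$ is
\begin{equation}\label{eq:inner}
\InnAut(M):=\{\t\circ b\ :\ b\in\Bis(\Sigma),\ b^*\Omega=0\}.
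\end{equation}
So $\OutAut(M):=\Aut(M)/\InnAut(M)$ embeds in $\Pic(M)$, as was shown in
\cite{BW04}.

\section{Applications and examples}

\subsection{Symplectic manifolds}

Let $M$ be connected and symplectic, with fundamental group $\Gamma$ and
universal cover $\widetilde M$. For $\tau\in\Aut(\Gamma)$, let $S_\tau$ be the
quotient of $\widetilde M\times\overline{\widetilde M}$ by the action
$\gamma(m,n)=(\gamma m,\tau(\gamma)n)$, where the bar reverses the symplectic
form. By \cite{BW04}, the map $\tau\mapsto S_\tau$ induces an isomorphism
$\OutAut(\Gamma)\simeq\Pic(M)$. We use this only for the following example.

\begin{prop}\label{prop:not:normal}
Let $M=\mathbb C\setminus\{1,-1\}$ with the standard area form. Neither the image
of $\G_\pi(M)$ nor $\OutAut(M)$ is normal in $\Pic(M)$.
\end{prop}

\begin{proof}
The group $\Gamma$ is free on two positively oriented loops $\gamma_1,\gamma_2$
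around the punctures. Let $e_1,e_2\in H_1(M,\mathbb Z)$ be their classes. Through
$\OutAut(\Gamma)$, the group $\Pic(M)$ acts on $H_1(M,\mathbb Z)$. On
$\pi_1(S_\tau)=\Gamma$ we have $p_*=\id$ and $q_*=\tau$, so any class $[S]$ acts
by $q_*p_*^{-1}$. If $S$ has a bisection $\sigma$ of type $(\phi,B)$, then
$p_*^{-1}=\sigma_*$, and $[S]$ acts by $\phi_*$. A diffeomorphism permutes the
three ends of $M$, so in this case $[S]$ preserves the set
\[
E=\{\pm e_1,\ \pm e_2,\ \pm(e_1+e_2)\}
\]
of classes of simple loops around the ends.

Let $j\in\OutAut(M)\subset\Pic(M)$ be the class of the symplectomorphism
$z\mapsto-z$. It exchanges $e_1$ and $e_2$. Let $a\in\Pic(M)$ correspond to the
automorphism $\gamma_1\mapsto\gamma_1$, $\gamma_2\mapsto\gamma_1^2\gamma_2$. Then
\[
aja^{-1}(e_1)=a(e_2)=2e_1+e_2\notin E.
\]
So $aja^{-1}$ is not represented by a bimodule with a bisection.
\end{proof}

\begin{rmk}
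The argument for normality in \cite[Prop.~3.4]{BF} defines a bisection of
$S*S_0*S^{-1}$ by letting the values of a bisection of $S_0$ act on $S$. Those
values are points of $S_0$, not arrows of $\Sigma$, so the formula is not defined
in general. Normality plays no role in Theorem~\ref{thm:compact}.
\end{rmk}

\subsection{Linear Poisson structures}

Let $\gg$ be semisimple of compact type, and let $G$ be the compact 1-connected
group integrating it. We identify $\gg^*$ with $\gg$ by the negative
$\langle\cdot,\cdot\rangle$ of the Killing form. Then $\Aut(\gg)$ acts on $\gg$
by orthogonal Poisson maps. The only $\Ad$-fixed vector is $0$. The symplectic
groupoid is $\Sigma=T^*G=G\times\gg$, with
\[
\s(g,\xi)=\xi,\qquad \t(g,\xi)=\Ad_g\xi,\qquad
\Omega=\d\theta,\qquad \theta=\langle\xi,g^{-1}\d g\rangle.
\]

On a bimodule $(S,\omega,p,q)$, the two groupoid actions amount to commuting free
actions of $G$,
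\[
gu:=(g,p(u))\cdot u,\qquad uh:=u\cdot(h,\Ad_h^{-1}q(u)).
\]
The left action makes $q:S\to\gg$ a principal $G$-bundle, and
\[
p(guh)=\Ad_g\,p(u),\qquad q(guh)=\Ad_h^{-1}q(u).
\]
Both actions are Hamiltonian: the vector fields $a^L,a^R$ generated by $a\in\gg$
satisfy
\begin{equation}\label{eq:moment}
i_{a^L}\omega=-\d\langle p,a\rangle,\qquad i_{a^R}\omega=-\d\langle q,a\rangle.
\end{equation}
We call the action $u\mapsto gug^{-1}$ \textbf{conjugation}. It preserves
$\omega$, and both $p$ and $q$ intertwine it with the adjoint action. The word
\emph{equivariant} will refer to these two actions.

Theorem~\ref{thm:compact} rests on the next proposition.

\begin{prop}\label{prop:fixed}
A bimodule over $\gg^*$ with a point $u_0$ fixed by conjugation is isomorphic to
the trivial bimodule.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:type}, it suffices to find a bisection of type
$(\id,0)$.

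\smallskip
\noindent\emph{Step 1: an equivariant section of $q$.}
Since $G$ is compact, $S$ has a Riemannian metric invariant under both actions.
The orthogonal complements of the $q$-fibers form a principal connection which is
preserved by conjugation. The vector $q(u_0)$ is $\Ad$-fixed, so it is $0$. Let
$\sigma_0(\xi)$ be the endpoint of the horizontal lift, starting at $u_0$, of the
segment from $0$ to $\xi$. This defines a smooth section of $q$. Conjugation by
$g$ takes the lift for $\xi$ to the lift for $\Ad_g\xi$, so $\sigma_0$ is
equivariant.

\smallskip
\noindent\emph{Step 2: making it Lagrangian.}
The 2-form $\sigma_0^*\omega$ on $\gg$ is closed and invariant. Its primitive
from the Poincar\'e lemma,
\[
\beta_\xi(v)=\int_0^1 t\,(\sigma_0^*\omega)_{t\xi}(\xi,v)\,\d t,
\]
is invariant too. Hence $\beta=\langle f,\d\xi\rangle$ for a smooth equivariant
map $f:\gg\to\gg$. The subgroup $\exp(t\xi)$ fixes $\xi$, so it fixes $f(\xi)$.
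Thus $[\xi,f(\xi)]=0$, and therefore
\begin{equation}\label{eq:commute}
\Ad_{\exp(tf(\xi))}\xi=\xi\qquad\text{for all } t.
\end{equation}
In particular, the arrow $y(\xi)=(\exp f(\xi),\xi)$ has source and target $\xi$,
and
\[
\sigma(\xi):=\sigma_0(\xi)\cdot y(\xi)=\sigma_0(\xi)\exp f(\xi)
\]
is again an equivariant section of $q$. The formula for the derivative of $\exp$,
together with \eqref{eq:commute}, gives
\[
y^*\theta=\int_0^1\langle\xi,\Ad_{\exp(-tf)}\d f\rangle\,\d t
=\langle\xi,\d f\rangle.
\]
By \eqref{eq:action},
\[
\sigma^*\omega=\sigma_0^*\omega+y^*\Omega
=\d\bigl(\langle f,\d\xi\rangle+\langle\xi,\d f\rangle\bigr)
=\d\,\d\langle f,\xi\rangle=0.
\]

\smallskip
\noindent\emph{Step 3: $\sigma$ is also a section of $p$.}
For $a\in\gg$, equivariance says that $\sigma$ relates the vector field
$\xi\mapsto[a,\xi]$ to $a^L-a^R$. So \eqref{eq:moment} gives
\[
\d\langle p\circ\sigma-q\circ\sigma,\,a\rangle=-i_{[a,\xi]}\,\sigma^*\omega=0.
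\]
The map $p\circ\sigma-q\circ\sigma$ is thus constant. It is equivariant, so its
value is $\Ad$-fixed and must be $0$. Hence $p\circ\sigma=q\circ\sigma=\id$, and
$\sigma$ is a bisection of type $(\id,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Consider the homomorphism
\[
\Aut(\gg)\subset\Aut(\gg^*)\rmap\Pic(\gg^*),\qquad
\rho\mapsto[\Sigma_{(\rho,0)}].
\]
\begin{enumerate}[(i)]
\item \emph{It is onto.} Given a bimodule $(S,\omega,p,q)$, choose
$u_0\in q^{-1}(0)$. This fiber is a free orbit of the left action and is
preserved by the right action. So the equation
\[
u_0h=c(h)u_0
\]
defines a smooth homomorphism $c:G\to G$. It is injective because the right
action is free, and hence it is an automorphism, since $G$ is connected. Let
$c_*\in\Aut(\gg)$ be its differential, and consider the bimodule
$(S,\omega,p,c_*\circ q)$. As
$\langle c_*q,a\rangle=\langle q,c_*^{-1}a\rangle$, equation \eqref{eq:moment}
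shows that $h$ acts on it from the right by $u\mapsto u\,c^{-1}(h)$. Its
conjugation action therefore fixes $u_0$, and it is trivial by
Proposition~\ref{prop:fixed}. This means that
$(S,\omega,p,q)\simeq\Sigma_{(\rho,0)}$ with $\rho=c_*^{-1}$.

\item \emph{Its kernel is $\Ad(G)$.} We apply \eqref{eq:inner}. The constant
bisection $b(\xi)=(g,\xi)$ satisfies $b^*\theta=0$ and $\t\circ b=\Ad_g$, so
$\Ad_g$ is in the kernel. Conversely, if $\rho$ is in the kernel, then
$\rho(\xi)=\Ad_{k(\xi)}\xi$ for a smooth map $k:\gg\to G$. Differentiating at $0$
gives $\rho=\Ad_{k(0)}$.
\end{enumerate}
So the composite $\OutAut(\gg)\to\OutAut(\gg^*)\to\Pic(\gg^*)$ is an isomorphism.
The second map is injective by \eqref{eq:inner}, and hence both maps are
isomorphisms.
\end{proof}

\end{document}
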